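\documentclass[aip,cha,amsmath,amssymb,preprint]{revtex4-1}

\begin{document}

\title{A single stability threshold for trapped solitons under competing
nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify the fundamental solitons of the one-dimensional (1D) nonlinear
Schr\"{o}dinger equation with a self-defocusing (SDF) cubic term, a
self-focusing (SF) quintic term, and the harmonic-oscillator (HO) trap. The
results are proved for every strength $g>0$ of the cubic term. All the solitons
lie on one curve, parametrized by the amplitude. Along it, the propagation
constant has exactly one critical point, a minimum, and the norm has exactly one,
a nondegenerate maximum. Solitons preceding the maximum are orbitally stable.
The soliton at the maximum, and all those beyond it, are unstable. This gives
the exact number of solitons with any prescribed norm or propagation constant.
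The critical norm grows at least as $g^{2}$. For a general class of smooth
single-well traps, we also prove the rule, previously inferred from numerical
data, that assigns the Vakhitov-Kolokolov (VK) and anti-VK criteria to
forward- and backward-going branches, respectively.
\end{abstract}

\maketitle

\begin{quotation}
A uniform medium that defocuses weak light and strongly focuses intense light
supports only unstable solitons. A waveguide can stabilize them if their power is
not too large. Computations suggest that the soliton family then turns back once
and loses its stability once. They cannot exclude further stability windows at
other values of the parameters, and no explicit solutions are available for a
parabolic waveguide. Here we prove that there are no such windows. Each power
below a critical value is carried by exactly one stable fundamental soliton, and
no fundamental soliton carries a power above it.
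\end{quotation}

\section{Introduction}

The stability of solitons is usually inferred from the dependence of their
norm $N$ on the propagation constant $k$. For self-focusing (SF) nonlinearities
one uses the Vakhitov-Kolokolov (VK) criterion~\cite{VK}, $dN/dk>0$, and for
self-defocusing (SDF) ones the anti-VK criterion~\cite{SM}, $dN/dk<0$.
Zegadlo, Wasak, Malomed, Karpierz, and Trippenbach~\cite{Z} asked which of them
applies when SDF cubic and SF quintic terms compete in a one-dimensional (1D)
trap. For the harmonic-oscillator (HO) potential they found numerically that the
family of fundamental solitons first runs backward in $k$, obeying the anti-VK
criterion, and then forward, obeying the VK one. They also computed a stability
boundary $N_{\mathrm{cr}}(g)$, where $g$ is the strength of the cubic term, and
described it as asymptotically linear.

Rigorous results cover neighboring problems. The abstract
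theory~\cite{W86,GSS,CP,Ohta} relates orbital stability to derivatives of
$N(k)$, but it does not supply their signs. Without a trap, the 1D equation with
two power terms is solved by quadratures, and its stability picture is given in
Ref.~\onlinecite{KLT}. Uniqueness at a given norm for such equations in higher
dimensions is treated in Ref.~\onlinecite{SZ}. For the delta-functional trap and
the opposite signs of the two terms, explicit solutions were used to prove
stability along a curve with a fold~\cite{GMW}. That a fold need not change linear
stability was shown in Ref.~\onlinecite{Yang}. For smooth traps, the closest results
valid at all $k$ concern a \emph{single} SF power. McLeod, Stuart, and
Troy~\cite{MST} proved $dN/dk>0$ for a class of bounded potentials. Fukaya, Ikeda,
and Kikuchi~\cite{FIK} included the HO trap, which settles the case $g=0$ of
the present model, and Bai~\cite{Bai} did the same for the 2D cubic equation.

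These last three works show that $dN/dk$ never vanishes. For $g>0$ it does vanish,
and the problem is to show that this happens only once. That requires the sign of
the \emph{second} derivative of $N(k)$, for a soliton which is not known
explicitly. We determine this sign for the HO trap and all $g>0$. To our
knowledge, the uniqueness of the stability threshold has not been proved
before for any $g>0$.

Section II introduces the model and the stability theorems that we use.
Section III deals with general single-well traps. It shows that the solitons form
one curve with exactly one fold, and it proves the VK/anti-VK rule of
Ref.~\onlinecite{Z}. The main result, the complete classification for the HO trap,
is Theorem 2 in Section IV. Section V contains conclusions.

\section{The model}

We consider the nonlinear Schr\"{o}dinger equation
\begin{equation}
iu_{z}+u_{xx}-g|u|^{2}u+|u|^{4}u=W(x)u,\qquad g>0.  \label{NLS}
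\end{equation}
The potential is a \emph{single well}: it is smooth and even, $W(0)=0$,
$W'>0$ for $x>0$, $W\to\infty$ as $|x|\to\infty$, and all derivatives of order two
and higher are bounded. The HO trap is $W=x^{2}$. The parameters of
Ref.~\onlinecite{Z}, where the diffraction term is $u_{xx}/2$ and the trap is
$\Omega^{2}x^{2}/2$, are related to ours by
\begin{equation}
\tilde g=g\sqrt{\Omega/2},\qquad \tilde k=\Omega k/2,\qquad
\tilde N=N/\sqrt{2}.  \label{units}
\end{equation}

Equation (\ref{NLS}) is locally well posed~\cite{Caz} in
$\Sigma=\{u\in H^{1}:\sqrt{W}u\in L^{2}\}$, and conserves the norm and energy.
By a \emph{soliton} we always mean a fundamental one, $u=e^{ikz}U(x)$ with
$0<U\in\Sigma$. Thus
\begin{equation}
-U''+(W+k)U=f(U),\qquad f(U)=U^{5}-gU^{3},  \label{stat}
\end{equation}
and $N=\int U^{2}dx$. Integrals without limits are taken over the whole line.
A soliton is called \emph{stable} if solutions starting sufficiently close to $U$
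in $\Sigma$ exist for all $z>0$ and stay in any prescribed neighborhood of the set
$\{e^{i\alpha}U\}$. Otherwise it is unstable. Perturbations need not be even.

The linearization involves the operators
\begin{equation}
L=-\partial_{x}^{2}+W+k-f'(U),\qquad L_{-}=-\partial_{x}^{2}+W+k+gU^{2}-U^{4}.
\end{equation}
Their spectra are discrete, and $L_{-}\geq0$ with the kernel spanned by $U$. We
denote the lowest eigenvalue of $-\partial_{x}^{2}+W$ by $\lambda_{0}$. Since
$W\to\infty$, the usual comparison argument shows that $U$, the
square-integrable solutions of $Lv=\mathrm{const}\cdot U$, and their derivatives
decay faster than any exponential. This justifies the integrations by parts below.

We use the following known results.

(S1) If $L$ is positive definite on the orthogonal complement of $U$, the soliton
is stable~\cite{W86,GSS}.

(S2) Suppose that the solitons depend smoothly on $k$, and $L$ has exactly one
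negative eigenvalue and no kernel. Then the soliton is stable if $dN/dk>0$ and
unstable if $dN/dk<0$~\cite{GSS}. It is also unstable if $dN/dk=0$ and
$d^{2}N/dk^{2}\neq0$, see Ref.~\onlinecite{CP} and Corollary 2 of
Ref.~\onlinecite{Ohta}.

\section{The general single-well potential}

Let $N_{T}=\sqrt{3}\pi/2$ be the norm of the free quintic soliton. An overdot
denotes the derivative with respect to the amplitude $A=U(0)$.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $W$ be a single well and $g>0$.}

\emph{(a) For each $A>0$ there is exactly one soliton $(k,U)$ with $U(0)=A$. It is
even, decreases for $x>0$, and depends smoothly on $A$.}

\emph{(b) As $A\to0$, $k\to-\lambda_{0}$ and $N\to0$. As $A\to\infty$,
$k\to\infty$ and $N$ tends to $N_{T}$ from above.}

\emph{(c) There is $A_{f}>\sqrt{g/2}$ such that $\dot k<0$ for $A<A_{f}$ (the
backward-going branch) and $\dot k>0$ for $A>A_{f}$ (the forward-going branch).
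For $A\leq A_{f}$ one has $\dot N>0$.}

\emph{(d) The soliton is stable if $\dot N>0$, and unstable if $\dot N<0$.}
\medskip

The condition $\dot N>0$ is the anti-VK criterion on the backward-going branch and
the VK criterion on the forward-going one. The use of the amplitude as a global
parameter is familiar from two-point boundary-value problems~\cite{Korman}.

\subsection{The soliton family}

Symmetry follows from the moving-plane method~\cite{GNN}. For $x>\lambda>0$, the
function $w=U(2\lambda-x)-U(x)$ obeys $-w''+(W+c)w>0$, where $c(x)$ is bounded
uniformly in $\lambda$. Since $W+c>0$ outside a fixed interval, $w\geq0$ for large
$\lambda$. Whenever $w\geq0$, the strong maximum principle gives $w>0$ and
$w'(\lambda)>0$, so the inequality persists for nearby $\lambda$. It therefore
holds for all $\lambda>0$. Applying the same argument to $U(-x)$, we see that $U$
is even, with $U'<0$ for $x>0$.

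Differentiation of Eq.~(\ref{stat}) gives
\begin{equation}
L(-U')=W'U>0\qquad(x>0).  \label{odd}
\end{equation}
Hence $U''(0)<0$ by Hopf's lemma. Pairing Eq.~(\ref{odd}) with the lowest odd
eigenfunction of $L$ shows that $L$ is positive on odd functions. In particular,
its second eigenvalue is positive.

\emph{Uniqueness.} Two solitons with the same $A$ and $k$ coincide. Suppose that
they share $A$ and have $k_{1}<k_{2}$. Let $Y_{j}(s)\geq0$ be the point where
$U_{j}=s$, and let $P_{j}(s)$ be the value of $(U_{j}')^{2}$ there. Then
\begin{equation}
Y_{j}(s)=\int_{s}^{A}\frac{dt}{\sqrt{P_{j}(t)}},\qquad
P_{1}(s)-P_{2}(s)=2\int_{s}^{A}\left[W(Y_{2})-W(Y_{1})+k_{2}-k_{1}\right]t\,dt.
\end{equation}
Just below $s=A$ we have $P_{1}>P_{2}$. As long as this holds, $Y_{2}>Y_{1}$, so
$P_{1}-P_{2}$ grows as $s$ decreases. This contradicts $P_{1}(0)=P_{2}(0)=0$.

\emph{Continuation.} For an even solution of $Lv=-U$, put
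\begin{equation}
Z=U'v'-U''v=(U')^{2}(v/U')',\qquad Z'=UU'-W'Uv.  \label{Z}
\end{equation}
Suppose that $v$ decays and $v(0)=0$. Then $Z(0)=0$ and $v''(0)=A>0$. As long as
$v>0$, we have $Z'<0$ and $Z<0$, so the negative ratio $v/U'$ decreases. Thus $v$
never returns to zero, and $Z$ decreases for all $x>0$. This contradicts
$Z(\infty)=0$. An even solution of $Lv=0$ with $v(0)=0$ vanishes identically.
Therefore the linearization of Eq.~(\ref{stat}) and of the condition $U(0)=A$ with
respect to $(U,k)$ is injective on even functions. It is Fredholm of index zero,
so each soliton continues smoothly in $A$. The continued solution is positive,
because zero remains the lowest eigenvalue of $L_{-}$.

Small solitons exist by bifurcation from the simple eigenvalue
$\lambda_{0}$~\cite{CR}. Since zero is the lowest eigenvalue of $L_{-}$,
\begin{equation}
|k+\lambda_{0}|\leq gA^{2}+A^{4},\qquad k\geq-\lambda_{0}-g^{2}/4.  \label{kb}
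\end{equation}
Solitons with bounded $A$ thus have bounded $k$ and decay uniformly. The set of
their amplitudes is then closed in $(0,\infty)$, as well as open and nonempty.
This proves (a), and the limits as $A\to0$ in (b).

\subsection{The limit of large amplitudes}

Multiplying Eq.~(\ref{stat}) by $2U'$ and integrating over $x>0$, we get
\[
kA^{2}+\int_{0}^{\infty}W'U^{2}dx+gA^{4}/2=A^{6}/3.
\]
Together with Eq.~(\ref{kb}), this shows that any limit $c$ of $k/A^{4}$ as
$A\to\infty$ lies in $[0,1/3]$. Along the corresponding sequence,
$A^{-1}U(x/A^{2})$ converges locally to a solution $Q\geq0$ of $Q''=cQ-Q^{5}$ with
$Q(0)=1$ and $Q'(0)=0$. Here $(Q')^{2}=cQ^{2}-Q^{6}/3+1/3-c$, so $Q$ would change
sign if $c<1/3$. Hence $c=1/3$ and $Q^{2}=\mathrm{sech}(2x/\sqrt{3})$. The rescaled
profiles are monotone and $c>0$, so their decay is uniformly exponential, and
$N\to N_{T}$.

The virial identity reads
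\begin{equation}
\int\left[(U')^{2}-\frac{U^{6}}{3}\right]dx
=\frac{1}{2}\int xW'U^{2}dx-\frac{g}{4}\int U^{4}dx.
\end{equation}
The first term on the right is $O(A^{-4})$ and the second is of order $A^{2}$, so
the right-hand side is negative for large $A$. The sharp Gagliardo-Nirenberg
inequality~\cite{W83}, $\int U^{6}dx\leq3(N/N_{T})^{2}\int(U')^{2}dx$, then gives
$N>N_{T}$. This completes (b).

\subsection{The fold and the stability criteria}

The function $V=\dot U$ satisfies $LV=-\dot kU$ and $V(0)=1$. Let $\lambda_{1}$ be
the lowest eigenvalue of $L$. If $\dot k\leq0$, then $V>0$ by the maximum principle
on $x>0$, which applies because $L$ is positive on odd functions. In this case
$\dot N=2\int UV\,dx>0$. Pairing with the ground state of $L$ shows that
$\lambda_{1}>0$ for $\dot k<0$, and $\lambda_{1}=0$ for $\dot k=0$. If $\dot k>0$,
the same pairing excludes $\lambda_{1}=0$, while $\lambda_{1}>0$ would give $V<0$.
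So $\lambda_{1}<0$ in that case.

Statement (d) now follows from (S2) when $\dot k>0$, and from (S1) when
$\dot k\leq0$. At $\dot k=0$ we use the fact that the zero mode $V$ is not
orthogonal to $U$.

For $A^{2}\leq g/2$ we have $LU=2gU^{3}-4U^{5}\geq0$, so $\lambda_{1}>0$ and
$\dot k<0$. By (b), $\dot k$ vanishes at some larger $A$. To finish (c), it is
enough to show that $\ddot k>0$ wherever $\dot k=0$. We adapt a comparison argument
of Korman, Li, and Ouyang~\cite{KLO}. At such a point,
\begin{equation}
\ddot k\int_{0}^{\infty}UV\,dx=\int_{0}^{\infty}f''(U)V^{3}dx.  \label{fold}
\end{equation}
The Wronskian $U'V-UV'$ vanishes at $0$ and $\infty$. Its derivative,
$V(4U^{5}-2gU^{3})$, can change sign only from plus to minus, so the Wronskian is
positive. Pairing $LU''=f''(U)(U')^{2}-W''U-2W'U'$ with $V$ gives
\begin{equation}
\int_{0}^{\infty}f''(U)(U')^{2}V\,dx=\int_{0}^{\infty}W'(U'V-UV')\,dx>0.
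\label{KLO}
\end{equation}
Consequently $f''(U)=U(20U^{2}-6g)$ is positive up to some point $x_{*}>0$ and
negative after it. Next, $(U'V'-U''V)'=-W'UV<0$ implies $U'V'-U''V>0$, so $V/|U'|$
decreases. If $c$ is the value of this ratio at $x_{*}$, then
$f''(U)V^{3}\geq c^{2}f''(U)(U')^{2}V$ for all $x>0$. Equations (\ref{fold}) and
(\ref{KLO}) yield $\ddot k>0$, and Theorem 1 is proved.

\section{The harmonic-oscillator potential}

From now on $W=x^{2}$, so that $\lambda_{0}=1$.

\medskip\noindent\textbf{Theorem 2.} \emph{For every $g>0$, the norm $N(A)$ has
exactly one critical point $A_{\mathrm{cr}}$. It is a nondegenerate maximum, and
$A_{\mathrm{cr}}>A_{f}$. The soliton is stable if and only if $A<A_{\mathrm{cr}}$.
The value $N_{\mathrm{cr}}=N(A_{\mathrm{cr}})$ satisfies}
\begin{equation}
N_{\mathrm{cr}}>\max\{N_{T},\,g^{2}/12\},  \label{Ncr}
\end{equation}
\emph{and the solitons with a prescribed norm are as follows:}
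\begin{center}
\begin{tabular}{ll}
\hline
$0<N\leq N_{T}$ & one, stable\\
$N_{T}<N<N_{\mathrm{cr}}$\qquad\mbox{} & two, one stable and one unstable\\
$N=N_{\mathrm{cr}}$ & one, unstable\\
$N>N_{\mathrm{cr}}$ & none\\
\hline
\end{tabular}
\end{center}
\medskip

The main task is to prove that
\begin{equation}
d^{2}N/dk^{2}<0\quad\text{wherever}\quad\dot N=0.  \label{goal}
\end{equation}
Subsection A collects properties of the soliton's profile. Subsection B describes
the change of the soliton with $k$ as a displacement of its density. Subsection C
expresses $d^{2}N/dk^{2}$ through this displacement, and Subsection D finds the sign
of the resulting integral.

\subsection{The shape of the soliton}

For $x\geq0$ we define
\begin{gather}
\rho=U^{2},\qquad y=-U'/U,\qquad\kappa=y/x,\qquad\sigma=(1/\rho)'=2y/\rho,\notag\\
n=\int_{x}^{\infty}\rho\,dt,\qquad p=\int_{x}^{\infty}t\rho\,dt,\qquad
h=\rho(g-2\rho).
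\end{gather}
Note that $p>xn$, and that $\kappa$ extends to a smooth, positive, even function.
Equation (\ref{stat}) becomes $y'=y^{2}-x^{2}-k-g\rho+\rho^{2}$. The standard
asymptotics of the decaying solution are $y\sim x$ and $n\sim\rho/(2x)$. One more
differentiation gives
\begin{equation}
y''=2yy'-2x+2yh,\qquad\text{i.e.,}\qquad(\rho y')'=2x\rho(\kappa h-1).  \label{y2}
\end{equation}
Integrating from infinity, we get $\rho y'=2p-g\rho^{2}/2+2\rho^{3}/3$. The two
functions which control the proof are
\begin{equation}
b=3p-\frac{g}{4}\rho^{2}=\frac{\rho}{2}(3y'+h),\qquad\Gamma=g\rho\kappa.
\label{b}
\end{equation}
They are related by
\begin{equation}
b'=x\rho(\Gamma-3).  \label{bp}
\end{equation}
Let $x_{a}=\sup\{x\geq0:\kappa'\leq0\text{ on }[0,x]\}$, which may be zero or
infinite.

\medskip\noindent\textbf{Lemma 1.} \emph{If $x_{a}<\infty$, then
$b\geq\rho/(2\kappa)$ at $x=x_{a}$, and $b\geq xn$ for all $x\geq x_{a}$.}
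\medskip

\emph{Proof.} With $\Phi=\kappa-1/\kappa+h$, Eq.~(\ref{y2}) gives
\begin{equation}
(x^{2}\rho\kappa')'=2x^{2}\rho\kappa\Phi,\qquad\Phi'=(1+\kappa^{-2})\kappa'+h'.
\label{Phi}
\end{equation}
By the definition of $x_{a}$, we have $\kappa'(x_{a})=0$ and $\Phi(x_{a})\geq0$. Let
$x_{c}$ be the smallest $x\geq x_{a}$ with $\rho(x)\leq g/4$. Then $h$ increases on
$[x_{a},x_{c}]$, and it is positive and decreasing beyond $x_{c}$.

On $[x_{a},x_{c}]$, integration of Eqs.~(\ref{Phi}) gives a Volterra equation for
$\Phi$ with a bounded nonnegative kernel and a nonnegative free term. So
$\Phi\geq0$ and $\kappa'\geq0$ there. Thus $y'\geq\kappa>0$ and
$h\geq1/\kappa-\kappa$, and Eq.~(\ref{b}) gives $b\geq\rho/(2\kappa)$ on this
interval.

Suppose that $y'$ has a first zero beyond $x_{c}$. At that point $\kappa h\leq1$,
by Eq.~(\ref{y2}). For $x>x_{c}$, the product $\kappa h$ has a negative derivative
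wherever $y'\leq0$. Hence $\rho y'$ is negative and decreasing at all later points,
which contradicts $\rho y'\to0$. Therefore $y'>0$ for all $x\geq x_{a}$. It follows
that $xn\leq x\rho/(2y)=\rho/(2\kappa)$ there, so $b\geq xn$ on $[x_{a},x_{c}]$.
For $x>x_{c}$ we have $b-p=\rho y'+\rho^{2}(g/4-2\rho/3)>0$, so $b>p>xn$.
\hfill$\square$

\subsection{The displacement field}

In Subsections B--D we fix a soliton with $\dot N=0$. By Theorem 1 it has
$\dot k>0$, so $v=\partial U/\partial k$ is defined, and
\begin{equation}
Lv=-U,\qquad v(0)>0,\qquad\int Uv\,dx=0.  \label{v}
\end{equation}
We set
\begin{equation}
\mu=2\int_{0}^{x}Uv\,dt,\qquad\eta=\mu/\rho,\qquad\psi=\eta',\qquad
q=\int_{x}^{\infty}\mu\,dt.
\end{equation}
As $k$ grows, a point enclosing a fixed part of the norm moves toward the center
with velocity $\eta$. The function $\psi$ is the local rate of compression. It is
smooth and even, while $\eta$ is odd. For $x>0$ we also use
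\begin{equation}
\zeta=v/U',\qquad\beta=\rho(\zeta-\eta),\qquad T=x\eta+q/\rho.
\end{equation}
Since $\mu'=\rho'\zeta$ and $\mu(\infty)=0$, the value $\eta(x)$ is the average of
$\zeta$ over $(x,\infty)$ with weight $|\rho'|$. Equation (\ref{Z}) takes the form
$Z'=\rho'/2-x\mu'$. Integrating it, and differentiating the definitions, we obtain
\begin{gather}
Z=\rho y^{2}\zeta'=\rho\left(\tfrac{1}{2}-T\right),\qquad
Z'=2y\rho\left(x\zeta-\tfrac{1}{2}\right),  \label{ZT}\\
\psi=2y(\eta-\zeta)=-\sigma\beta,\qquad\beta'=\rho\zeta',\qquad
T'=\sigma(q-x\beta).  \label{sys}
\end{gather}
These relations imply $y\psi'=(y'+2y^{2})\psi+2T-1$. Differentiating this and using
Eqs.~(\ref{y2}) and (\ref{b}), we arrive at
\begin{equation}
(\rho\psi')'=4(b\psi+q).  \label{psi}
\end{equation}

\medskip\noindent\textbf{Lemma 2.} \emph{There are points $0<x_{0}<x_{1}$ such
that:}

\emph{(i) $\psi>0$ on $(0,x_{0})$ and $\psi<0$ on $(x_{0},\infty)$, while $\eta>0$
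and $q>0$ for all $x>0$;}

\emph{(ii) $x\beta<q$ on $[x_{0},x_{1}]$;}

\emph{(iii) for $x>x_{1}$, $\beta$ decreases and $T>T(x_{1})$;}

\emph{(iv) $\psi=O(1/x)$ as $x\to\infty$, and its derivatives grow at most
polynomially.}
\medskip

\emph{Proof.} Suppose that $Z\geq0$ and $x\zeta\geq1/2$ at some point. By
Eq.~(\ref{ZT}), both $x\zeta$ and $Z$ then increase strictly from that point on,
which contradicts $Z\to0$. Hence
\begin{equation}
Z\geq0\quad\text{implies}\quad x\zeta<1/2\ \text{ and }\ Z'<0.  \label{star}
\end{equation}
We have $Z(0)=-U''(0)v(0)>0$. If $Z$ had no zero, $\zeta$ would be increasing and
smaller than $1/(2x)$, hence nonpositive. Then $v\geq0$, contrary to Eq.~(\ref{v}).
By (\ref{star}), $Z$ therefore has exactly one zero $x_{1}$, and is negative beyond
it. This gives (iii).

On $[x_{1},\infty)$ the function $\zeta$ decreases. It stays positive, since
otherwise $Z$ would eventually be negative and decreasing. Thus $0<\eta<\zeta$ and
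$\beta>0$ on $[x_{1},\infty)$. On $(0,x_{1})$ the function $\beta$ increases from
$-\infty$, so it has a single zero $x_{0}$. This gives the signs of $\psi$. The
positivity of $\eta$, and hence of $q$, follows from these signs, from $\eta(0)=0$,
and from $\eta>0$ on $[x_{1},\infty)$.

On $[x_{0},x_{1}]$ we have $\zeta\geq\eta>0$ and $\zeta'\geq0$, so
$(q-x\beta)'=-\rho(\zeta+x\zeta')<0$. At $x_{1}$ we have
$q-x\beta=\rho(1/2-x\zeta)>0$ by (\ref{star}). This proves (ii).

At infinity, $\zeta$ and $\eta$ are bounded. We find in turn that $T=O(x)$,
$\zeta'=O(1/x)$, $\beta=O(n/x)$, and $\psi=O(1/x)$. The bounds on the derivatives
follow by repeated differentiation of the first-order equations for $y$, $\psi$,
and $T$, in which $q/\rho=T-x\eta$. \hfill$\square$

\subsection{The second derivative of the norm}

\noindent\textbf{Lemma 3.} \emph{Wherever $\dot N=0$,}
\begin{equation}
\frac{d^{2}N}{dk^{2}}=-24\int_{0}^{\infty}\left(p\psi^{3}+q\psi^{2}\right)dx.
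\label{N2}
\end{equation}

\emph{Proof.} Differentiating $Lv=-U$ in $k$ gives
$L\,\partial_{k}v=f''(U)v^{2}-2v$. Pairing this with $v$, we find
\begin{equation}
\frac{d^{2}N}{dk^{2}}=2\int\left(v^{2}+U\partial_{k}v\right)dx
=6\int v^{2}dx-2\int f''(U)v^{3}dx.  \label{N2E}
\end{equation}
We identify this expression with a third derivative of the action,
\[
S[u]=\int\left[(u')^{2}+(x^{2}+k)u^{2}+\frac{g}{2}u^{4}-\frac{1}{3}u^{6}\right]dx.
\]
For small $\epsilon$, define $U_{\epsilon}>0$ by
\begin{equation}
U_{\epsilon}^{2}(Y_{\epsilon}(x))=\rho(x)[1+\epsilon\psi(x)],\qquad
Y_{\epsilon}(x)=\int_{0}^{x}\frac{dt}{1+\epsilon\psi(t)}.
\end{equation}
The density varies linearly along this path when it is regarded as a function of
the cumulative norm, a coordinate used by Benguria and Loss~\cite{BL} for sharp
inequalities. By Lemma 2(iv), the path is smooth in $\Sigma$. It preserves the norm.
At $\epsilon=0$ we have $\partial_{\epsilon}U_{\epsilon}^{2}=(\rho\eta)'=2Uv$, so its
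velocity is $v$. Its acceleration $w$ therefore obeys $\int Uw\,dx=-\int v^{2}dx$.
Since $U$ is a critical point of $S$,
\begin{equation}
\left.\partial_{\epsilon}^{3}S[U_{\epsilon}]\right|_{\epsilon=0}
=6\int wLv\,dx-2\int f''(U)v^{3}dx=\frac{d^{2}N}{dk^{2}}.
\end{equation}
On the other hand, a change of variables gives
\[
S[U_{\epsilon}]=\int\left\{\frac{[(\rho+\epsilon\rho\psi)']^{2}}{4\rho}+k\rho
+\frac{g}{2}\rho^{2}(1+\epsilon\psi)-\frac{1}{3}\rho^{3}(1+\epsilon\psi)^{2}
+Y_{\epsilon}^{2}\rho\right\}dx.
\]
All terms but the last are at most quadratic in $\epsilon$. The coefficient of
$\epsilon^{3}$ in $Y_{\epsilon}^{2}$ is
$-2x\int_{0}^{x}\psi^{3}dt-2\eta\int_{0}^{x}\psi^{2}dt$. Multiplying it by $6\rho$,
integrating over the line, and changing the order of integration, we obtain
Eq.~(\ref{N2}). \hfill$\square$

\subsection{The sign of the second derivative}

Since $q>0$, statement (\ref{goal}) will follow from
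$\int_{0}^{\infty}p\psi^{3}dx>0$. We compare the contributions of the compressed
core, $x<x_{0}$, and the rarefied tail, $x>x_{0}$.

\subsubsection{Reduction to an inequality at one point}

Let $X>x_{0}$ be a point where $\psi$ attains its minimum, and put
\begin{equation}
m=-\psi(X),\qquad H=\eta(x_{0}),\qquad r=\frac{x_{0}m}{H},\qquad
\theta=\frac{1}{Hp(X)}\int_{X}^{\infty}t\mu\,dt.
\end{equation}
Here $H$ is the maximum of $\eta$, and $\theta H$ is the average of $\eta$ over
$(X,\infty)$ with weight $t\rho$. So $0<\theta<1$. Because $\eta$ decreases beyond
$x_{0}$, its average over $(x_{0},\infty)$ is at least $\theta H$. An integration by
parts then gives
\begin{equation}
\int_{x_{0}}^{\infty}p|\psi|^{3}dx\leq m^{2}\int_{x_{0}}^{\infty}p\,(-\eta')\,dx
\leq m^{2}p(x_{0})H(1-\theta).
\end{equation}
By H\"{o}lder's inequality, $\int_{0}^{x_{0}}p\psi^{3}dx\geq p(x_{0})H^{3}/x_{0}^{2}$.
It is therefore enough to prove that
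\begin{equation}
r^{2}(1-\theta)<1.  \label{key}
\end{equation}
This is obvious for $r\leq1$, so we assume $r>1$. \emph{In the rest of Subsection D,
a function written without an argument is evaluated at $X$.}

\subsubsection{The position of the minimum}

At the minimum, Eq.~(\ref{psi}) gives $bm\leq q$. Since $q<Hn$ and $H/m<x_{0}$,
\begin{equation}
b<Xn<p,\qquad b\eta<x_{0}q.  \label{atX}
\end{equation}
Lemma 1 now shows that $X<x_{a}$. Hence $\kappa(t)$ is nonincreasing, and
$\Gamma(t)$ is decreasing, on $[0,X]$.

Put $\gamma=2\kappa p/\rho$ and $s=\rho(x_{a})/\rho\in[0,1)$, with $s=0$ if
$x_{a}=\infty$. Between $X$ and $x_{a}$ we have $t\rho(t)\geq-\rho'(t)/(2\kappa)$, so
$p\geq p(x_{a})+(1-s)\rho/(2\kappa)$. Lemma 1 and Eq.~(\ref{b}) give
$3p(x_{a})\geq s\rho/(2\kappa)+gs^{2}\rho^{2}/4$. Together these yield
\begin{equation}
3\gamma\geq3-2s+\Gamma s^{2}/2.
\end{equation}
Now $b/p=3-\Gamma/(2\gamma)$, so $b<p$ means that $\Gamma>4\gamma$. Therefore
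$\gamma\geq(3-2s)/(3-2s^{2})>3/4$, where the last step is the inequality
$6s^{2}-8s+3>0$. We conclude that
\begin{equation}
\rho<\tfrac{8}{3}\kappa p,\qquad\Gamma>3,\qquad\text{and}\quad\Gamma>4\ \text{ if }\ b<0.
\label{Gam}
\end{equation}
The last claim holds because $b<0$ means $\Gamma>6\gamma$.

\subsubsection{Two monotonicity properties}

First, \emph{$|\psi(t)|$ is nondecreasing on $[x_{0},X]$}. Otherwise it has a local
minimum at some $t\in(x_{0},X)$, where Eq.~(\ref{psi}) gives
$0<q(t)\leq b(t)|\psi(t)|$. By Eqs.~(\ref{bp}) and (\ref{Gam}), $b(t)<b$. Thus
$q<q(t)\leq bm$, which contradicts $bm\leq q$.

Second, \emph{$\mu(t)/t$ is nonincreasing on $(0,X]$}. Equations (\ref{bp}) and
(\ref{psi}) imply the identity
\begin{equation}
D(x)\equiv\int_{0}^{x}[\Gamma(t)-4]\,t\mu(t)\,dt
=xq(x)+b(x)\eta(x)-\tfrac{1}{4}\rho(x)\psi'(x),  \label{D}
\end{equation}
as both sides vanish at $x=0$ and have the same derivative. If $b\geq0$, the
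right-hand side shows that $D(X)\geq0$. If $b<0$, the left-hand side shows it, by
Eq.~(\ref{Gam}). On $[0,X]$ the integrand can change sign only from plus to minus,
so $D(x)\geq0$ on this whole interval.

Let $\chi(x)=\eta(x)-x\psi(x)$, and introduce the operator
\[
\mathcal{M}\phi(x)=-\frac{x^{2}}{4}\left[\frac{\rho(x)\phi'(x)}{x^{2}}\right]'
+b(x)\phi(x).
\]
Equation (\ref{y2}) gives $[\rho(x)\sigma'(x)]'=4[b(x)\sigma(x)-x]$. Using this and
Eq.~(\ref{psi}), we compute
\begin{equation}
\mathcal{M}\chi(x)=D(x)\geq0,\qquad
\mathcal{M}[x\sigma(x)]=x^{2}+\kappa(x)+y^{2}(x)>0.  \label{M}
\end{equation}
The ratio $\chi(x)/[x\sigma(x)]$ tends to zero as $x\to0$, because
$\chi(x)=O(x^{3})$, and it is positive at $X$. Suppose that it has a negative minimum
$-c$. Then $\chi(x)+cx\sigma(x)$ has an interior minimum equal to zero. At that point
$\mathcal{M}[\chi(x)+cx\sigma(x)]\leq0$, contrary to Eq.~(\ref{M}). So
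$\chi(x)\geq0$, which means that $\eta(t)/t$ is nonincreasing. The same then holds
for $\mu(t)/t$.

\subsubsection{Bounds on $\Gamma$ and $\beta$}

Put
\[
M=\int_{0}^{X}t\mu(t)\,dt,\qquad J=\int_{x_{0}}^{X}\eta(t)\,dt,\qquad
\xi=\kappa X^{2},\qquad\nu=x_{0}/X.
\]
The monotonicity of $\mu(t)/t$ and of $\rho(t)$, and the bound $\eta(t)\leq H$, give
\begin{equation}
M\geq\mu X^{2}/3,\qquad M\geq x_{0}\rho J,\qquad J\leq HX(1-\nu).  \label{MJ}
\end{equation}
The monotonicity of $\mu(t)/t$ also shows that the mean of $t^{2}$ with respect to
the probability measure $t\mu(t)\,dt/M$ on $(0,X)$ is at most $3X^{2}/5$. Since
$\kappa(t)\geq\kappa$ on this interval, we have
$\Gamma(t)\geq\Gamma\exp[\kappa(X^{2}-t^{2})]$. Jensen's inequality and
Eqs.~(\ref{D}) and (\ref{atX}) now yield
\begin{equation}
\Gamma e^{2\xi/5}M\leq\int_{0}^{X}\Gamma(t)\,t\mu(t)\,dt=4M+Xq+b\eta
\leq4M+(X+x_{0})q.  \label{Gb}
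\end{equation}

Next, we claim that
\begin{equation}
\beta\leq\frac{2(q+\rho J)}{X+x_{0}}.  \label{bb}
\end{equation}
If $X\leq x_{1}$, this follows from Lemma 2(ii). Let $X>x_{1}$. Lemma 2(iii) and the
equation for $T'$ in (\ref{sys}) give
\begin{equation}
\beta\int_{x_{1}}^{X}t\sigma(t)\,dt\leq\int_{x_{1}}^{X}q(t)\sigma(t)\,dt.
\label{av}
\end{equation}
Write $\Delta=\int_{x_{1}}^{X}\sigma(t)\,dt=1/\rho-1/\rho(x_{1})$. The function
$\sigma(t)=|\psi(t)|/\beta(t)$ is nondecreasing on $[x_{1},X]$. By Chebyshev's
inequality, the integral on the left of Eq.~(\ref{av}) is at least
$(X+x_{0})\Delta/2$. The one on the right equals
\[
q\Delta+\int_{x_{1}}^{X}\eta(t)\left[1-\frac{\rho(t)}{\rho(x_{1})}\right]dt
\leq(q+\rho J)\Delta.
\]
This proves Eq.~(\ref{bb}).

\subsubsection{The final estimate}

From $3p=b+g\rho^{2}/4$, $bm\leq q$, and $m=2\kappa X\beta/\rho$, we get
$3pm\leq q+\Gamma X\beta/2$. Substitution of Eqs.~(\ref{Gb}) and (\ref{bb}) gives
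\[
3pm\leq q+\left(\frac{4e^{-2\xi/5}}{1+\nu}+\frac{Xq}{M}\right)(q+\rho J).
\]
We multiply by $x_{0}=\nu X$ and use the two lower bounds on $M$ in Eq.~(\ref{MJ}):
\begin{equation}
3pHr\leq\left(1+\nu+\frac{4\nu}{1+\nu}\right)Xq+6\nu\,\frac{q^{2}}{2\mu}
+\frac{4\nu}{1+\nu}Xe^{-2\xi/5}\rho J.  \label{sum}
\end{equation}
The coefficients of $Xq$ and of $q^{2}/(2\mu)$ are both at most $3(1+\nu)$. Since
$\mu(t)$ decreases for $t>X$, we have $q(t)\geq q-(t-X)\mu$, and so
\[
\theta pH=Xq+\int_{X}^{\infty}q(t)\,dt\geq Xq+\frac{q^{2}}{2\mu}.
\]
For the last term of Eq.~(\ref{sum}), we use Eqs.~(\ref{Gam}) and (\ref{MJ}) and the
bound $\xi e^{-2\xi/5}\leq5/(2e)<15/16$:
\[
4Xe^{-2\xi/5}\rho J\leq\tfrac{32}{3}\,\xi e^{-2\xi/5}pH(1-\nu)\leq10\,pH(1-\nu).
\]
Equation (\ref{sum}) thus reduces to
\begin{equation}
r\leq(1+\nu)\theta+\frac{10\nu(1-\nu)}{3(1+\nu)}
\leq(1-\nu)\left(\theta+\frac{7}{8}\right)+\nu\left(2\theta+\frac{3}{8}\right).
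\label{r}
\end{equation}
The second step is equivalent to $68\nu^{2}-71\nu+21\geq0$, which holds because the
discriminant is negative. Finally, the inequality between the arithmetic and
geometric means gives $(\theta+c)^{2}(1-\theta)\leq4(1+c)^{3}/27$ for $c>0$. Hence
\[
\left(\theta+\frac{7}{8}\right)^{2}(1-\theta)\leq\frac{125}{128},\qquad
\left(2\theta+\frac{3}{8}\right)^{2}(1-\theta)\leq\frac{6859}{6912}.
\]
By Eq.~(\ref{r}), $r$ is at most a convex combination of two numbers smaller than
$(1-\theta)^{-1/2}$. This proves Eq.~(\ref{key}), and with it statement (\ref{goal}).

\subsection{The stability boundary}

By Theorem 1(b), $N(A)$ attains a maximum larger than $N_{T}$. By (\ref{goal}), every
critical point of $N(A)$ is a nondegenerate maximum, so there is only one. It lies
beyond $A_{f}$ by Theorem 1(c). Theorem 1(d) gives stability for $A<A_{\mathrm{cr}}$
and instability for $A>A_{\mathrm{cr}}$. Instability at $A=A_{\mathrm{cr}}$ follows
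from (S2) and (\ref{goal}). The table in Theorem 2 follows because $N$ rises from $0$
to $N_{\mathrm{cr}}$ and then falls toward $N_{T}$.

It remains to prove that $N_{\mathrm{cr}}>g^{2}/12$. For the soliton with $A^{2}=g/2$,
the inequality $U''(0)<0$ means that $k<-g^{2}/4$. We test $L_{-}\geq0$ with
$\phi=\cos(\pi x/g)$ on $|x|\leq g/2$, extended by zero:
\[
gN>\int\left[\left(\frac{g^{2}}{4}-x^{2}\right)\phi^{2}-(\phi')^{2}\right]dx
=\frac{g^{3}}{12}+\frac{g^{3}}{4\pi^{2}}-\frac{\pi^{2}}{2g}.
\]
This gives $N>g^{2}/12$ when $g^{2}\geq\sqrt{2}\pi^{2}$. For smaller $g$ we have
$g^{2}/12<N_{T}$. Theorem 2 is proved.

\section{Conclusions}

For every strength of the SDF cubic term, the fundamental solitons in the HO trap
lose their stability exactly once, at the maximum of the norm. Two different stable
fundamental solitons never share a norm. The count at a fixed propagation constant
follows from Theorem 1. With $k_{f}=k(A_{f})$, there is no soliton for $k<k_{f}$,
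there are two for $k_{f}<k<-1$, and there is one for $k=k_{f}$ or $k\geq-1$. For all
single-well traps of the class considered here, the VK and anti-VK criteria are two
forms of one condition, namely, that the norm grows with the amplitude.

These results confirm the picture found numerically in Ref.~\onlinecite{Z}, with one
correction. In the units of that work, Eqs.~(\ref{units}) and (\ref{Ncr}) give
$\tilde N_{\mathrm{cr}}>\tilde g^{2}/(6\sqrt{2}\,\Omega)$. The stability boundary of
the fundamental mode is therefore not asymptotically linear in $\tilde g$.

Our proof that the norm has only one critical point uses the parabolic shape of the
trap, and we do not know which other single wells share this property. The
antisymmetric modes are not covered either. Their oscillatory instability, reported in
Ref.~\onlinecite{Z}, is not determined by the slope of the norm.

\begin{thebibliography}{99}

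\bibitem{VK} N. G. Vakhitov and A. A. Kolokolov, Radiophys. Quantum Electron.
\textbf{16}, 783 (1973).

\bibitem{SM} H. Sakaguchi and B. A. Malomed, Phys. Rev. A \textbf{81}, 013624 (2010).

\bibitem{Z} K. B. Zegadlo, T. Wasak, B. A. Malomed, M. A. Karpierz, and
M. Trippenbach, ``Stabilization of solitons under competing nonlinearities by external
potentials,'' arXiv:1411.6787.

\bibitem{W86} M. I. Weinstein, Commun. Pure Appl. Math. \textbf{39}, 51 (1986).

\bibitem{GSS} M. Grillakis, J. Shatah, and W. Strauss, J. Funct. Anal. \textbf{74},
160 (1987).

\bibitem{CP} A. Comech and D. Pelinovsky, Commun. Pure Appl. Math. \textbf{56}, 1565
(2003).

\bibitem{Ohta} M. Ohta, J. Funct. Anal. \textbf{261}, 90 (2011); arXiv:1010.1511.

\bibitem{KLT} P. Kfoury, S. Le Coz, and T.-P. Tsai, ``Analysis of stability and
instability for standing waves of the double power one dimensional nonlinear
Schr\"{o}dinger equation,'' arXiv:2112.06529.

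\bibitem{SZ} L. Song and W. Zou, ``Uniqueness of positive solutions of double-power
nonlinear stationary Schr\"{o}dinger equations: the fixed frequency case and the fixed
mass case,'' arXiv:2609.15882.

\bibitem{GMW} F. Genoud, B. A. Malomed, and R. M. Weish\"{a}upl, ``Stable NLS solitons
in a cubic-quintic medium with a delta-function potential,'' arXiv:1409.6511.

\bibitem{Yang} J. Yang, ``No stability switching at saddle-node bifurcations of
solitary waves in generalized nonlinear Schr\"{o}dinger equations,'' arXiv:1112.2583.

\bibitem{MST} J. B. McLeod, C. A. Stuart, and W. C. Troy, Differ. Integral Equ.
\textbf{16}, 1025 (2003).

\bibitem{FIK} N. Fukaya, M. Ikeda, and H. Kikuchi, ``Stability of standing waves for
all frequencies to nonlinear Schr\"{o}dinger equations with potentials in one
dimension,'' arXiv:2509.23016.

\bibitem{Bai} M. Bai, ``Strict mass monotonicity for the two-dimensional
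Gross-Pitaevskii equation with harmonic and quartic traps,'' arXiv:2612.26125.

\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"{o}dinger Equations} (American
Mathematical Society, Providence, 2003), Section 9.2.

\bibitem{Korman} P. Korman, Electron. J. Differ. Equ. \textbf{2012}, No. 214 (2012).

\bibitem{GNN} B. Gidas, W.-M. Ni, and L. Nirenberg, Commun. Math. Phys. \textbf{68},
209 (1979).

\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, J. Funct. Anal. \textbf{8}, 321
(1971).

\bibitem{W83} M. I. Weinstein, Commun. Math. Phys. \textbf{87}, 567 (1983).

\bibitem{KLO} P. Korman, Y. Li, and T. Ouyang, Proc. R. Soc. Edinburgh A
\textbf{126}, 599 (1996).

\bibitem{BL} R. D. Benguria and M. Loss, Contemp. Math. \textbf{362}, 53 (2004).

\end{thebibliography}

\end{document}
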